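# Presymplectic convexity by nearest and farthest points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ratiu and Zung proved that a flat momentum map of a torus action on a compact connected presymplectic manifold has a convex polytope as its image. We give a short proof from first principles. Minimizing the distance from a point to the image gives convexity, and maximizing it gives the vertices. The proof uses no Darboux theorem, symplectic normal form, symplectization, Morse–Bott theory, induction or local-to-global principle. The Atiyah–Guillemin–Sternberg theorem is obtained as a special case and is not used.

## 1. Introduction

### The theorem

Let $M$ be a compact connected manifold without boundary. Let $\omega$ be a closed 2-form whose kernel $K_x\subset T_xM$ has dimension $d$ at every point. Let the torus $T=\mathbb R^{q+d}/\mathbb Z^{q+d}$ act effectively on $M$, preserving $\omega$, and write $X_\xi$ for the vector field generated by $\xi\in\mathbb R^{q+d}$.

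A *momentum map* is a smooth map $F\colon M\to\mathbb R^{q+d}$ whose components $f_\xi=\langle F,\xi\rangle$ satisfy
$$df_\xi=\omega(X_\xi,\cdot\,).\tag{1}$$
It is *flat* if $F(M)$ lies in an affine subspace $L$ of dimension $q$.

**Theorem** (Ratiu–Zung [RZ, Theorem 2.3]). *If $F$ is flat, then $F(M)$ is a convex polytope of dimension $q$ in $L$.*

We prove this together with two known refinements: the set
$$V=\{F(x): dF_x=0\}$$
is finite with convex hull $F(M)$, and the fibres of $F$ are connected.

### Previous proofs

The case $d=0$ is due to Atiyah [A] and Guillemin–Sternberg [GS]. Both rely on Morse–Bott theory for the functions $f_\xi$. Atiyah adds an induction on the number of components of $F$. Guillemin and Sternberg add a local convexity theorem, derived from the equivariant Darboux theorem.

Kirwan [K] works with the Morse theory of the degenerate function $|F|^2$. Another method combines a local normal form with a local-to-global convexity principle [CDM, HNP, BK]. The short proof of Biliotti and Ghigi [BG] applies to Kähler manifolds and quotes Atiyah's Morse-theoretic results.

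For $d>0$ we know of three proofs.

- Ratiu and Zung analyse the kernel of $\omega$, build a symplectization, apply the Marle–Guillemin–Sternberg normal form, and invoke the local-to-global principle. One can shorten this by applying [BK, Theorem 30] to the symplectization, but that theorem contains the last two steps.
- Lin and Sjamaar [LS] independently proved a more general theorem, for "clean" actions of compact connected Lie groups. They use a foliated slice theorem and local models.
- Ishida [I] had earlier proved convexity when $K$ is generated by a locally free action of a subspace of the Lie algebra. Combined with [RZ, Proposition 2.4], this is the simplest previous route to the Theorem that we know. It uses the equivariant Darboux theorem on local leaf spaces, Atiyah's connectedness lemma for Morse–Bott functions, an induction through regular level sets, and a passage from regular to singular values.

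### What is new

The contribution is the proof. We never determine the local form or the local image of $F$. We compute only the Hessian of a single component, and apply it at the minima and maxima of $|F-a|^2$.

| Task | Earlier proofs | Here |
|---|---|---|
| Identify $K$ | slice theorem, simultaneous linearization | a skew matrix with square zero vanishes |
| Local input | equivariant Darboux theorem or normal form | one Hessian |
| Global input | Morse–Bott theory or local-to-global principle | an open-and-closed argument |
| Convexity | induction or a local convexity theorem | minimize $\lvert F-a\rvert^2$ |
| Vertices | generic components or local cones | maximize $\lvert F-a\rvert^2$ |

Sections 2–4 contain the whole proof and quote no result from symplectic geometry or Morse theory. They do not even use $d\omega=0$. For nondegenerate forms, Hu and Wang [HW] removed closedness by first proving a new Darboux–Weinstein theorem.

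Several ideas are borrowed.

- The role of even indices, and the fact that local minima of $f_\xi$ are global, come from [A, GS].
- Comparing the norm-square with one component is Kirwan's idea [K]; see also [PV, §10].
- Lemma 3 is an elementary form of the mountain-pass analysis of Hofer [H] and Pucci–Serrin [PS]. Si [Si] proves a version for Morse–Kirwan functions using Kirwan's stratification.
- Finding extreme points as farthest points is a classical device of convex geometry, used for Straszewicz's theorem.

Ratiu and Zung pair the Theorem with a symplectization statement. We do not need it, but an appendix derives it for completeness. Their classification of presymplectic toric manifolds is a separate result and is not treated here.

## 2. The local computation

Fix a $T$-invariant Riemannian metric on $M$. Let $\mathfrak n\subset\mathbb R^{q+d}$ be the $d$-dimensional space of vectors perpendicular to $L$. For $\eta\in\mathfrak n$ the function $f_\eta$ is constant, so $X_\eta$ is a section of the vector bundle $K$.

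We begin with three standard facts and their proofs.

**(A) Linearization.** Suppose $X_\xi(x)=0$. The flow of $X_\xi$ consists of isometries fixing $x$. So in the chart $\exp_x$ we have $X_\xi(v)=Av$, where $A$ is a skew-symmetric operator on $T_xM$. In particular $T_xM=\ker A\oplus\operatorname{im}A$, orthogonally. By (1), the differential of $f_\xi$ and its Hessian $H$ at $x$ are
$$(df_\xi)_v=\omega_v(Av,\cdot\,),\qquad H(u,w)=\omega_x(Au,w).\tag{2}$$

**(B)** *If $\xi\ne0$, then $A\ne0$ at every zero of $X_\xi$. The set $M_0$ of points $x$ where $\xi\mapsto X_\xi(x)$ is injective is dense.*

The zeros of $X_\xi$ with $A=0$ form a closed set, which is open by (A). For $\xi\neq0$ it is empty, because $M$ is connected and the action is effective. So the zero set of $X_\xi$ is nowhere dense. The stabilizer of a point outside $M_0$ contains a circle, so such a point is a zero of $X_\xi$ for some nonzero $\xi\in\mathbb Z^{q+d}$. Baire's theorem now shows that $M_0$ is dense.

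**(C)** *$F$ is $T$-invariant.*

The form $df_\xi$ is invariant by (1), so $d(X_\eta f_\xi)=0$ for all $\xi,\eta$. Thus $X_\eta f_\xi$ is constant, and it vanishes at a maximum of $f_\xi$.

**Lemma 1.** *For every $x\in M$, the map $\mathfrak n\to K_x$, $\eta\mapsto X_\eta(x)$, is an isomorphism.*

*Proof.* Both spaces have dimension $d$, so we need only injectivity, which holds on $M_0$. Consequently every smooth invariant function $h$ satisfies $dh|_K=0$ on $M_0$, and by continuity on all of $M$.

Suppose $\eta\in\mathfrak n$ and $X_\eta(x)=0$, with linearization $A$. Take the invariant function $h=|X_\eta|^2$, which equals $|Av|^2+O(|v|^3)$ in the chart. For every local section $Y$ of $K$ we have $Yh=0$, hence
$$0=Y(Yh)(x)=2\,|AY(x)|^2 .$$
So $K_x\subset\ker A$. On the other hand, the constant function $f_\eta$ has zero Hessian, so $\operatorname{im}A\subset K_x$ by (2). Thus $\operatorname{im}A\subset\ker A$, which forces $A=0$. By (B), $\eta=0$. ∎

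**Lemma 2.** *Let $x$ be a critical point of $f=f_\xi$, with Hessian $H$. There is a splitting $T_xM=Z\oplus N$ such that:*

*(a) near the origin of the chart $\exp_x$, the critical set of $f$ is $Z$, and $f$ is constant on it;*

*(b) $dF_x$ vanishes on $N$;*

*(c) either $x$ is a local minimum of $f$, or $H$ is negative definite on a 2-plane in $N$.*

*Proof.* By (1), $X_\xi(x)\in K_x$. By Lemma 1 we can subtract an element of $\mathfrak n$ from $\xi$ so that $X_\xi(x)=0$. This changes $f$ only by a constant. With $A$ as in (A), put $Z=\ker A$ and $N=\operatorname{im}A$.

The flow of $X_\xi$ preserves every $X_\eta$, so $e^{tA}$ fixes every $X_\eta(x)$. Hence $K_x\subset Z$ by Lemma 1. So $K_x\cap N=0$, and by continuity $K_v\cap N=0$ for small $v$.

(a) By (2), $df_v=0$ if and only if $Av\in K_v$, that is, if and only if $Av=0$. In particular $f$ is constant on a ball in $Z$.

(b) Differentiating $F(e^{tA}v)=F(v)$ in $t$ and $v$ at $(0,0)$ gives $dF_x\circ A=0$.

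(c) Write $H(u,w)=\langle Su,w\rangle$ with $S$ symmetric. Since $f\circ e^{tA}=f$, the operator $S$ commutes with $A$. By (2), $\ker S=\{u:Au\in K_x\}=Z$.

Suppose $S$ has an eigenvector $u$ with negative eigenvalue. Then $u\in Z^\perp=N$. The vector $Au\in N$ is nonzero, is orthogonal to $u$, and has the same eigenvalue. So $u$ and $Au$ span the required plane.

Otherwise $H$ is positive definite on $N$. Then for all small $z\in Z$, the function $w\mapsto f(z+w)$ is convex on a fixed small ball in $N$. By (a) it is critical at $w=0$, so $f(z+w)\ge f(z)=f(x)$. ∎

## 3. The global step

Local minima below need not be strict or isolated.

**Lemma 3.** *Let $g$ be a smooth function on a compact connected manifold. Suppose that at every critical point that is not a local minimum, the Hessian is negative definite on some 2-plane. Then every local minimum of $g$ is global, and the global minima form a connected set.*

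*Proof.* **Step 1.** *If $p$ is not a local minimum and $c=g(p)$, then $p$ has a neighbourhood $U$ such that $U\cap\{g<c\}$ is connected and dense in $U\cap\{g\le c\}$.*

If $dg_p\ne0$, use $g$ as a coordinate and take a ball.

Otherwise choose coordinates $(u,w)$ centred at $p$, with $u\in\mathbb R^2$ along the given plane. Take $U=D\times B$, a closed disc times a ball, so small that $g$ is strictly concave in $u$ on $U$. Then $g<c$ on $\partial D\times\{0\}$. After shrinking $B$, we have $g<c$ on $\partial D\times B$. This set is connected, because $\partial D$ is a circle.

From any other point of $U\cap\{g\le c\}$, move along a straight line with $w$ fixed, in a direction in which the derivative of $g$ is at most $0$. By strict concavity, $g$ strictly decreases until we reach $\partial D\times B$. This proves both connectedness and density.

**Step 2.** Let $x$ be a local minimum and $y$ a global minimum. Put
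$$c=\inf_\gamma\,\max_\gamma g,$$
where $\gamma$ runs over all paths from $x$ to $y$. For $t>c$, the component of $y$ in $\{g\le t\}$ contains $x$. These components are nested compact connected sets. So their intersection $\Gamma$ is a connected subset of $\{g\le c\}$ containing $x$ and $y$. Both assertions of the lemma therefore follow once we show that $c=g(y)$.

Suppose $c>g(y)$, and let $W$ be the component of $y$ in $\{g<c\}$. It is open and path connected. Any point $p\in\overline W\setminus W$ has $g(p)=c$, so it is not a local minimum. For $U$ as in Step 1, the connected set $U\cap\{g<c\}$ meets $W$ and hence lies in $W$. By density, $U\cap\{g\le c\}\subset\overline W$.

Thus $\overline W$ is open and closed in $\{g\le c\}$, and so $x\in\Gamma\subset\overline W$. Since $x$ is a local minimum, $x\in W$. But a path in $W$ from $x$ to $y$ has $\max g<c$, contradicting the definition of $c$. ∎

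By Lemma 2(c), Lemma 3 applies to every $f_\xi$.

## 4. Proof of the Theorem

Put $P=F(M)$. For $a\in\mathbb R^{q+d}$ let $g_a=\frac12|F-a|^2$. If $x\in M$ and $\xi=F(x)-a$, then
$$g_a-g_a(x)=\bigl(f_\xi-f_\xi(x)\bigr)+\tfrac12\,|F-F(x)|^2 .\tag{3}$$
So a critical point $x$ of $g_a$ is a critical point of this $f_\xi$, and Lemma 2 gives a splitting $Z\oplus N$ there. By (3) and Lemma 2(b), the functions $g_a$ and $f_\xi$ have the same Hessian on $N$.

**Nearest points: $P$ is convex.** Let $a$ lie in the convex hull of $P$, and let $x$ minimize $g_a$. The Hessian of $g_a$ at $x$ has no negative direction, so by Lemma 2(c), $x$ is a local minimum of $f_\xi$. By Lemma 3 it is a global minimum. Thus
$$\langle \xi,\,p-F(x)\rangle\ge0$$
for all $p\in P$, and hence for $p=a$. This says $-|\xi|^2\ge0$. So $a=F(x)\in P$.

**Farthest points: $P$ is a polytope.** By Lemma 2(a), each coordinate of $F$ is locally constant on its compact critical set. So it has finitely many critical values, and therefore $V$ is finite.

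Let $a$ be arbitrary, and let $x$ maximize $g_a$. Near $x$, the function $f_\xi$ is constant on $Z$, so (3) forces $F=F(x)$ on $Z$. Together with Lemma 2(b), this gives $dF_x=0$, so $F(x)\in V$. Hence for every $p\in P$ and every $a$,
$$|p-a|^2\le\max_{b\in V}|b-a|^2 .$$
Put $a=-s\zeta$, cancel $s^2|\zeta|^2$, divide by $2s$, and let $s\to+\infty$. We get $\langle p,\zeta\rangle\le\max_{b\in V}\langle b,\zeta\rangle$ for every $\zeta$. So $p$ lies in the convex hull of $V$. Since $P$ is convex and contains $V$, it equals that convex hull.

**Dimension.** Suppose $f_\xi$ is constant, and pick $x\in M_0$. Then $X_\xi(x)\in K_x$, so $\xi\in\mathfrak n$ by Lemma 1 and the definition of $M_0$. Hence the affine hull of $P$ is $L$, and $\dim P=q$. This proves the Theorem. ∎

**Connected fibres.** Let $x$ be a critical point of $g_a$. If $x$ is a local minimum of $f_\xi$, then it is one of $g_a$, by (3). If not, the Hessian of $g_a$ is negative definite on the plane given by Lemma 2(c). So Lemma 3 applies to $g_a$. For $a\in P$, the set of global minima of $g_a$ is $F^{-1}(a)$, which is therefore connected. ∎

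## Appendix. The symplectization

Nothing above depends on this appendix. It derives [RZ, Theorem 2.6] from Lemma 1 by the standard method of Gotay [G] and Moser. No novelty is claimed, and here we do use $d\omega=0$.

**Proposition.** *Under the hypotheses of the Theorem, let $D\subset\mathfrak n$ be a sufficiently small open ball about $0$, with trivial $T$-action.*

*(i) $M\times D$ carries an invariant symplectic form $\tilde\omega$ and a momentum map that restrict to $\omega$ and $F$ on $M=M\times\{0\}$. The form $\tilde\omega$ has corank $d$ on every $M\times\{z\}$.*

*(ii) Let $(\hat M,\hat\omega)$ be a symplectic Hamiltonian $T$-manifold of dimension $\dim M+d$. Every equivariant embedding $M\to\hat M$ that pulls $\hat\omega$ back to $\omega$ extends to an equivariant symplectic embedding of a neighbourhood of $M$ in $M\times D$.*

*Proof.* Let $z\colon M\times\mathfrak n\to\mathfrak n$ be the projection. Call a closed invariant 2-form $\Omega$ near $M$ *adapted* if it pulls back to $\omega$ on $M$ and $\Omega(X_\eta,\cdot)=d\langle z,\eta\rangle$ for all $\eta\in\mathfrak n$.

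An adapted form is nondegenerate along $M$. Indeed, a null vector is killed by $dz$, so it is tangent to $M$ and lies in $K$. By Lemma 1 it equals some $X_\eta(x)$. Then $d\langle z,\eta\rangle=0$ at $x$, so $\eta=0$.

(i) By Lemma 1, orthogonal projection onto $K$ defines an invariant $\mathfrak n$-valued 1-form $\alpha$ on $M$ with $\alpha(X_\eta)=\eta$ for $\eta\in\mathfrak n$. Put
$$\tilde\omega=\omega-d\langle z,\alpha\rangle,\qquad \tilde f_\xi=f_\xi+\langle z,\alpha(X_\xi)\rangle .$$
Cartan's formula gives $d\tilde f_\xi=\tilde\omega(X_\xi,\cdot)$. So $\tilde\omega$ is adapted, hence symplectic on $M\times D$. The symplectic orthogonal of $\ker dz$ is spanned by the $X_\eta$ with $\eta\in\mathfrak n$, and these lie in $\ker dz$. This gives the corank.

(ii) The $\mathfrak n$-component of the momentum map of $\hat M$ is constant on $M$. Subtract this constant to obtain a map $\hat z$, which is a submersion along $M$ by Lemma 1. Let $r$ be an equivariant tubular retraction onto $M$. Then $(r,\hat z)$ is an equivariant diffeomorphism between neighbourhoods of $M$, and it carries $\hat\omega$ to an adapted form $\Omega_1$.

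The forms $\Omega_t=(1-t)\tilde\omega+t\Omega_1$, $0\le t\le 1$, are adapted, hence symplectic on a common neighbourhood of $M$. The radial homotopy formula in $z$ gives an invariant 1-form $\sigma$, zero at the points of $M$, with $d\sigma=\Omega_1-\tilde\omega$. Define $Y_t$ by $\Omega_t(Y_t,\cdot)=-\sigma$. Its flow $\psi_t$ is equivariant, fixes $M$, exists near $M$ for $0\le t\le1$, and satisfies $\psi_t^*\Omega_t=\tilde\omega$. The required extension is $(r,\hat z)^{-1}\circ\psi_1$. ∎
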